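\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{stat}{Statement}
\newtheorem{prop}[stat]{Proposition}
\newtheorem{cor}[stat]{Corollary}
\newtheorem{thm}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{def1}{Definition}

\title{Critical exponents for the contact process under renewals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the renewal contact process on $\IZ^d$ at its critical infection rate, when the interarrival distribution has decreasing hazard rate and tail of order $t^{-\alpha}$. For $\alpha>1$ close to $1$, and in every dimension, we prove that the dynamic exponent exists and equals $z=d/(\alpha-1)$. The estimates are sharp up to constants: conditioned on surviving until time $t$, the infection has reached a distance of order $t^{(\alpha-1)/d}$ and has visited a positive fraction of the sites within that distance. We also determine the decay exponent of the survival probability up to a correction that is positive and exponentially small in $1/(\alpha-1)$. Thus the critical behaviour varies with $\alpha$ and differs from that of the Harris contact process. A one-sided bound on the spread holds for all $1<\alpha<d+1$.
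\end{abstract}

\section{Introduction}

The renewal contact process (RCP) was introduced by Fontes, Marchetti, Mountford and Vares \cite{FMMV}. Much of the subsequent work asks which interarrival laws give it a phase transition. In this article we take such a law and describe the process at the transition.

We recall the construction. Each site $x\in\IZ^d$ carries a renewal process $\cR_x$ of cure marks, started at time $0$, with interarrival distribution $\mu$. Each ordered pair of nearest neighbours carries a Poisson process $N_{x,y}$ of arrows, of rate $\lambda$. These processes are independent. A \emph{path} is a c\`adl\`ag function from a time interval to $\IZ^d$ that jumps only along arrows and never occupies a site at one of its cure marks. The infected set $\xi_t$ consists of the sites $y$ for which a path goes from $(0,0)$ to $(y,t)$. We put
$$
\tau=\inf\{t:\xi_t=\emptyset\},\qquad \lambda_c=\inf\{\lambda:P(\tau=\infty)>0\}.
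$$
Exponential $\mu$ gives the Harris contact process.

It was shown in \cite{FMMV} that $\lambda_c=0$ for sufficiently regular tails heavier than $t^{-\alpha}$, $\alpha<1$. Fontes, Mountford and Vares \cite{FMV} proved that $\lambda_c>0$ when $d=1$ and $\mu$ has decreasing hazard rate and a finite moment of some order greater than one. Fontes, Mountford, Ungaretti and Vares \cite{FMUV} showed that this moment condition, and even a weaker one, suffices by itself in every dimension; see also \cite{HUVV}. Finiteness of $\lambda_c$ was studied by Santos and Vares \cite{SV}, and proved for all non-atomic $\mu$ by de Carvalho and de Lima \cite{CL}. These results do not describe the process at $\lambda_c$.

At a critical point one expects the infection to spread over a distance $t^{1/z}$ in time $t$, where $z$ is the \emph{dynamic exponent}. For the Harris process with $d=1$, series expansions give $z\approx1.5807$ \cite{J}. Rigorously, the width is known to lie between $ct^{2/5}$ and $t^{1-\varepsilon}$, by work of Durrett, Schonmann and Tanaka \cite{DST} and of Duminil-Copin, Tassion and Teixeira \cite{DTT}. The mean-field value $z=2$ has been established for spread-out models with $d>4$ \cite{HS}. Physicists have asked whether memory changes such exponents. Simulations of a model with bounded memory suggest that it does not \cite{G}, while field theory for a model with heavy-tailed incubation times suggests that it does \cite{JD}. We answer this question for the RCP under the following assumptions, the first of which is that of \cite{FMV}. Write $\bar F(t)=\mu((t,\infty))$.

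\medskip
\noindent{\bf Hypothesis A:} $\mu$ has a density $f$, and the hazard rate $h=f/\bar F$ is non-increasing.

\medskip
\noindent{\bf Hypothesis B:} For some $\alpha>1$ and $D\ge1$,
$$
D^{-1}(1+t)^{-\alpha}\le\bar F(t)\le D(1+t)^{-\alpha}\qquad\text{for all }t\ge0 .
$$

The basic example is the Pareto law $\bar F(t)=(1+t)^{-\alpha}$. By \cite{FMUV,CL}, the hypotheses imply $0<\lambda_c<\infty$. Throughout the paper
$$
a=\alpha-1,\qquad z=\frac{d}{\alpha-1}.
$$
We write $|x|$ for the supremum norm and $\Lambda_r=\{x\in\IZ^d:|x|\le r\}$. Positive constants $c,C$ depend only on $d$ and $D$, while $c_\mu,C_\mu$ and the constants implicit in $\asymp$ may also depend on $\mu$. They may change from line to line.

Let $H_y$ be the first time at which $y$ is infected when the origin is kept permanently infected, that is, when its cure marks are erased. Our first result is a one-sided bound.

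\begin{thm}\label{thm1}
Assume Hypotheses A and B with $1<\alpha<d+1$, and let $\lambda=\lambda_c$. For every large $L$ there is $y\in\Lambda_L$ with $P(H_y\le c_\mu L^{z})<1/2$. If $d=1$, then
$$
P(H_y\le t)\le2\exp\bigl(-c_\mu|y|/t^{\alpha-1}\bigr)\qquad\text{for all }y\in\IZ,\ t\ge1 .
$$
\end{thm}

In particular, for $d=1$ and $\alpha<3/2$ the critical infection is subdiffusive. Our main result says that for $\alpha$ close to $1$ the exponent in Theorem \ref{thm1} is exact, in every dimension. Let $\cC_t=\bigcup_{s\le t}\xi_s$ and $\rad_t=\max\{|x|:x\in\cC_t\}$.

\begin{thm}\label{thm2}
For every $d\ge1$ and $D\ge1$ there is $\alpha_0>1$ with the following property. Assume Hypotheses A and B with $1<\alpha<\alpha_0$, and let $\lambda=\lambda_c$.

(i) For all $y\neq0$ and $t\ge1$,
$$
P(H_y\le t)\le C_\mu e^{-c_\mu|y|/t^{1/z}},\qquad P(H_y>t)\le C_\mu e^{-c_\mu t/|y|^{z}} .
$$
In particular $E(H_y)\asymp|y|^{d/(\alpha-1)}$.

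(ii) For every $\delta>0$ there is $K<\infty$ such that, for all large $t$,
$$
P\bigl(\cC_t\subset\Lambda_{Kt^{1/z}}\text{ and }|\cC_t|\ge K^{-1}t^{d/z}\bigm|\tau>t\bigr)\ge1-\delta .
$$
For each fixed $p>0$ we have $E(\rad_t^{\,p}\mid\tau>t)\asymp t^{p/z}$ as $t\to\infty$.
\end{thm}

The same estimates give the survival exponent up to an error smaller than any power of $\alpha-1$.

\begin{thm}\label{thm3}
In the setting of Theorem \ref{thm2}, for all $t\ge1$,
$$
c_\mu\,t^{-\alpha+\varepsilon_1}\le P(\tau>t)\le C_\mu\,t^{-\alpha+\varepsilon_2},
$$
where $\varepsilon_1=(2\cdot22^d)^{-8/(\alpha-1)}$ and $\varepsilon_2=e^{-1/(7(\alpha-1))}$. Moreover $E(\tau)<\infty$ and $E|\xi_t|\le C_\mu t^{-1+\varepsilon_2}$.
\end{thm}

By contrast, the critical Harris process satisfies $E|\xi_t|\ge1$ for all $t$, in every dimension. (Otherwise submultiplicativity and continuity would give extinction slightly above $\lambda_c$.)

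\medskip
\noindent{\bf Remark.} We do not obtain an explicit $\alpha_0$. For $d=1$ we expect $z=1/(\alpha-1)$ whenever this exceeds the Harris exponent, that is, for $\alpha$ up to about $1.63$; in that range we prove only Theorem \ref{thm1}. Exact exponents fixed by a power-law tail are also known for models with long-range interactions in space, for instance in \cite{LSW,Hu}. The methods there are different, and in the RCP transmission is nearest-neighbour and only the memory has long range.

\medskip
\noindent{\it Outline of the proof.}
A space-time box of width $L$ and height $t$ meets about $L^dt^{-a}$ cure-free intervals of length at least $t$. We show that, at $\lambda_c$, this number stays between two positive constants when $L$ is the distance covered in time $t$. There are three parts.

First, a long cure-free interval acts as a temporary permanent source, so it can relay one connection into another. If a permanent source reaches a whole cube containing too many such intervals, then repeated relays give survival. This is a finite-size form of the tunnelling mechanism of \cite{FMMV} (Section \ref{sec3}).

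Second, if a box contains too few such intervals and is unlikely to be crossed, then the infection dies out. This is a variant of the recursions of \cite{FMV,FMUV,HUVV} (Section \ref{sec4}).

Trapping a critical point between two finite-size criteria is a classical strategy, used for oriented percolation in \cite{DTT}. The difficulty is that our first criterion concerns connections between prescribed sites, and the second concerns crossings of boxes. In \cite{FMV,DTT} paths are glued using planarity, and for $d\ge2$ a union bound over endpoints would lose a power of $L$. The third and main part is an induction over scales which compares the two notions with only a constant loss (Section \ref{sec5}). A crossing must visit long cure-free intervals at regular spacings. Each of these infects a whole cube, and we then add these cubes to their reflections until they fill the box. Section \ref{sec6} transfers the estimates to the process started from one site.

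\section{Hypothesis A and restarted systems}\label{sec2}

From now on we assume Hypotheses A and B, with $a<d$. We use the construction of \cite[Section 3]{FMV}. Let $\eta_x$, $x\in\IZ^d$, be independent Poisson processes of intensity one on $(0,\infty)^2$. Given $t\ge0$, place a renewal at time $t$ and scan the points $(u,v)$ of $\eta_x$ with $u>t$ from left to right. Declare $u$ a mark if $v\le h(u-u')$, where $u'$ is the preceding renewal. The marks form a renewal process $\cR^t_x\subset(t,\infty)$ with interarrival law $\mu$.

Let $\omega^t$ be the system made of the $\cR_x^t$ and the arrows after time $t$. It is a time-shifted copy of $\omega^0$, on which the RCP is built. Its restriction to $[t,t']$ depends only on Poisson points with times in $(t,t']$. Restarting at a stopping time likewise gives a copy independent of the past. Unless another system is named, we work in $\omega^0$.

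A \emph{gap} of a site is an interval $[u,u')$ between two consecutive renewals. The \emph{age} of a site is the time since its last renewal. A path is \emph{$s$-short} if every gap that it visits has length at most $s$. The \emph{displacement} of a path is the distance between its first and last sites.

\begin{lemma}\label{restart}
Let $t\le t'$.

(a) $\cR_x^t\cap(t',\infty)\subset\cR_x^{t'}$ for all $x$. Hence every path of $\omega^{t'}$ is a path of $\omega^t$.

(b) Every $s$-short path of $\omega^t$ that starts at a time at least $t'+s$ is an $s$-short path of $\omega^{t'}$.
\end{lemma}

\begin{proof}
Let $u$ be the first point of $\cR_x^t$ after $t'$. Just before $u$, the age of $x$ in $\omega^{t'}$ is at most its age in $\omega^t$. As $h$ is non-increasing, $u\in\cR_x^{t'}$, and from $u$ on the two constructions coincide. This gives (a). The gaps visited by the path in (b) begin after $t'$, so they are also gaps of $\omega^{t'}$.
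\end{proof}

\begin{lemma}\label{gaps}
(a) For $T\ge1$ and $J\ge2$,
$$
g_J(T):=P(\cR^0_0\cap[T,JT]=\emptyset)\ge cJ^{-\alpha}aT^{-a}.
$$

(b) For $s\ge1$ and $t,T\ge0$, the probability that a given site has a gap longer than $s$ meeting $[t,t+T]$ is at most
$$
p(s,T):=C(T/s+1/a)s^{-a}.
$$
\end{lemma}

\begin{proof}
Let $U$ be the renewal measure, including its atom at $0$. The mean of $\mu$ is at most $D/a$, so Wald's identity gives $U([0,T))\ge aT/D$. Decomposing according to the last renewal before $T$, we get $g_J(T)\ge U([0,T))\bar F(JT)$, and (a) follows.

Every unit interval has $U$-measure at most $1/\bar F(1)\le C$. The probability in (b) is therefore at most
$$
\int_{[0,t+T]}\bar F\bigl(s\vee(t-u)\bigr)U(du)\le C\Bigl((T+s+1)\bar F(s)+\sum_{i\ge0}\bar F(s+i)\Bigr).\qedhere
$$
\end{proof}

\begin{def1}
We write ``$x\to y$ in $[t,t']$'' if there is a path from $(x,t)$ to $(y,t')$ in $\omega^t$ once the marks at $x$ and $y$ have been erased. We put
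$$
\pi(y,T)=P(0\to y\text{ in }[0,T])=P(H_y\le T),\qquad \cS(T)=\{y:\pi(y,T)\ge1/2\}.
$$
Let $R(T)$ be the largest integer $r\ge0$ with $\Lambda_r\subset\cS(T)$, and let $V(T)=|\Lambda_{R(T)}|$.
\end{def1}

The event $x\to y$ is independent of $\eta_x$ and $\eta_y$, and it is certain if $x=y$. The set $\cS(T)$ is finite, increases with $T$, and is invariant under reflections and permutations of the coordinates. Restarting at the times $T,2T,\dots$ and using Lemma \ref{restart}(a), we obtain
\begin{equation}\label{tries}
1-\pi(y,nT)\le(1-\pi(y,T))^n .
\end{equation}
In particular,
\begin{equation}\label{boost}
\pi(y,T)\ge\theta>0\quad\Longrightarrow\quad y\in\cS(2T/\theta).
\end{equation}

If $y\in\cS(T)$ at $\lambda_c$, then $\pi(y,2T)\ge3/4$. A path uses finitely many arrows, so $y\in\cS(2T)$ for all $\lambda<\lambda_c$ close enough to $\lambda_c$. Displaying the dependence on $\lambda$, this gives
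\begin{equation}\label{limit}
R_{\lambda_c}(T)\le\sup_{\lambda<\lambda_c}R_\lambda(2T).
\end{equation}

\section{Relays through long gaps. Proof of Theorem \ref{thm1}}\label{sec3}

We start with a sufficient condition for survival.

\begin{lemma}\label{survive}
If $R(t)\ge t^\beta$ for some $\beta>1/z$ and all large $t$, then $P(\tau=\infty)>0$.
\end{lemma}

\begin{proof}
Choose $\beta'\in(1/z,\beta)$, and put $t_i=2^i$ and $Y_i=\Lambda_{t_i^{\beta'}}$. Let $A_i$ be the event that some site of $Y_i$ has no mark in $[t_i,4t_i]$, and that $x\to y$ in $[2t_i,4t_i]$ for all $x,y\in Y_{i+1}$.

By Lemma \ref{gaps}(a), the first requirement fails with probability at most $\exp(-c_\mu t_i^{d\beta'-a})$. For large $i$, differences of points of $Y_{i+1}$ belong to $\cS(T)$ with $T=O(t_i^{\beta'/\beta})$, so \eqref{tries} controls the second requirement. Hence $P(A_i^c)\le\exp(-t_i^{\delta})$ for some $\delta>0$ and all large $i$.

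For large $j$ we thus have $\bar F(4t_j)>\sum_{i\ge j}P(A_i^c)$. So with positive probability the origin has no mark in $[0,4t_j]$ and all the $A_i$, $i\ge j$, occur. On this event choose $y_i\in Y_i$ without marks in $[t_i,4t_i]$, with $y_j=0$. If $y_i$ is infected at time $2t_i$, then $y_{i+1}$ is infected at time $4t_i=2t_{i+1}$. Hence $\tau=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $a<d$, we can fix an integer $n$ such that, with $J=\lceil2\log_2n\rceil$,
$$
(n/5)^d\ge2((n+1)J)^a,\qquad 1+(2\ln n+1)^2\le n/2 .
$$
Let $\lambda<\lambda_c$. Suppose that $R=R(T)$ satisfies $R^d\ge KT^a$ for some $T\ge1$, where $K$ is a large constant that does not depend on $\lambda$. Put $T'=JT$, and call a site \emph{free} if it has no mark in $[T',(n+1)T']$. This has probability $g\ge c_\mu T^{-a}$.

Let $w\in\Lambda_{nR/4}$, $Y_0=\{0\}$ and $Y_n=\{w\}$. For $0<i<n$ let $Y_i$ be a set of $\lceil2g^{-1}\ln n\rceil$ sites within distance $R/4$ of $iw/n$; such sets exist when $K$ is large. Points of consecutive sets are within distance $R$ of each other. Count the points of $Y_0$ and $Y_n$ as free. We have $H_w\le(n+1)T'$ provided that each $Y_i$ contains a free site, and that $x\to y$ in $[iT',(i+1)T']$ for all $1\le i\le n$ and all free $x\in Y_{i-1}$, $y\in Y_i$. Since $x\to y$ is independent of $\eta_x$ and $\eta_y$, these conditions fail with probability at most
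$$
n\cdot n^{-2}+n(2\ln n+1)^22^{-J}\le1/2 .
$$

Thus $R((n+1)JT)\ge\lfloor nR/4\rfloor\ge nR/5$. The ratio $R^d/T^a$ has doubled, so the step can be iterated. The iteration yields the hypothesis of Lemma \ref{survive}, contradicting $\lambda<\lambda_c$. By \eqref{limit}, we conclude that $R(T)\le C_\mu T^{1/z}$ at $\lambda_c$ for all $T\ge1$. This is the first assertion.

If $d=1$, put $\ell=R(t)+1\le C_\mu t^a$, so that $\pi(\ell,t)<1/2$. The events $\{i\ell\to(i+1)\ell\text{ in }[0,t]\}$ are independent, since each is determined by the arrows and sites strictly between its two endpoints. Hence $P(H_y\le t)\le2^{-\lfloor|y|/\ell\rfloor}$.
\end{proof}

For small $a$ we need a much smaller constant in the bound on $R$. It comes from relays through a single gap, which may have low probability.

\begin{lemma}\label{relay}
Let $T\ge1$, $g=g_3(T)$ and $w\in\IZ^d$, and let $Y\subset\IZ^d$ be finite and non-empty. Then
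\begin{equation}\label{second}
\pi(w,3T)\ge\frac{\bigl(g\sum_{y\in Y}\pi(y,T)\pi(w-y,T)\bigr)^2}{g|Y|(1+g|Y|)} .
\end{equation}
Consequently, if $Y\subset\cS(T)$, $w-Y\subset\cS(T)$ and $|Y|\ge\kappa T^a$ with $0<\kappa\le1$, then
\begin{equation}\label{add0}
w\in\cS\bigl(CT/(a\kappa)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ count the sites $y\in Y$ such that $\cR_y^0\cap[T,3T]=\emptyset$, $0\to y$ in $[T,2T]$, and $y\to w$ in $[2T,3T]$. For each $y$ these three events are independent. So $E(X)$ is the quantity that is squared in \eqref{second}. Keeping only the first event gives $E(X^2)\le g|Y|+g^2|Y|^2$. By Lemma \ref{restart}(a), $X>0$ implies $H_w\le3T$. Now \eqref{second} follows from the Cauchy--Schwarz inequality.

Under the additional assumptions, the right side of \eqref{second} is at least $\frac1{16}\,g|Y|/(1+g|Y|)\ge ca\kappa$. Apply \eqref{boost}.
\end{proof}

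We shall also use the elementary bound
\begin{equation}\label{overlap}
|\Lambda_r\cap(w-\Lambda_r)|\ge(r/4)^d\qquad\text{for real }r\ge1\text{ and }w\in\Lambda_{3r/2}.
\end{equation}
Indeed, each side of the intersection has at least $2\lfloor r\rfloor+1-\lfloor3r/2\rfloor\ge\lfloor r\rfloor/2$ points.

\medskip
\noindent{\bf Notation.} From here on $a$ is small, depending on $d$ and $D$, and
$$
\Omega=e^{1/a}.
$$
We use repeatedly that constants and fixed powers of $1/a$ are smaller than any prescribed positive power of $\Omega$ once $a$ is small. This is done finitely many times and determines $\alpha_0$.

\begin{prop}\label{upper}
At $\lambda_c$ we have $R(T)^d\le\Omega^{-1/5}T^a$ for all $T\ge1$.
\end{prop}

\begin{proof}
Let $\lambda<\lambda_c$, and suppose that $\Lambda_r\subset\cS(T)$ with $r,T\ge1$ and $r^d\ge\Omega^{-1/4}T^a$. By \eqref{overlap} and \eqref{add0}, $\Lambda_{3r/2}\subset\cS(\Omega^{1/3}T)$. Since $(\Omega^{1/3})^a=e^{1/3}<3/2$, the pair $(3r/2,\Omega^{1/3}T)$ again satisfies the assumption. Iterating, we get $R(t)\ge t^\beta$ for large $t$, for any $\beta<3a\ln(3/2)$. As $3\ln(3/2)>1$, Lemma \ref{survive} gives a contradiction. So $R(T)^d<\Omega^{-1/4}T^a$ for all $\lambda<\lambda_c$ and $T\ge1$, and we conclude by \eqref{limit}.
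\end{proof}

\section{Crossings by short paths}\label{sec4}

We fix the remaining parameters:
$$
\Theta=(2\cdot22^d)^{1/a},\qquad\Gamma=\Theta^8,\qquad M=\Gamma^{d+18}.
$$
Each is a power of $\Omega$ with exponent depending only on $d$. In particular \emph{$M^a$ is a constant}. Fix also an even integer $k\ge10$, depending only on $d$, such that
\begin{equation}\label{k}
\Omega^{-(k/2-1)/7}\le M^{-2}.
\end{equation}
With this notation, \eqref{add0} gives, for $T\ge1$,
\begin{equation}\label{add}
Y\cup(w-Y)\subset\cS(T),\quad|Y|\ge\Theta^{-7}T^a\quad\Longrightarrow\quad w\in\cS(\Gamma T).
\end{equation}

\begin{def1}
For an integer $L\ge1$ and real $s\ge1$, let $Q(L,s)$ be the event that there is an $s$-short path in $\Lambda_{2L}\times[0,ks]$ which starts in $\Lambda_L\times[0,2s]$ and either visits a site with $|x|=2L$ (a spatial crossing) or reaches time $ks$ (a temporal crossing). Put $q(L,s)=P(Q(L,s))$.
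\end{def1}

The event $Q(L,s)$ is determined by the Poisson points in $\Lambda_{2L}\times[0,(k+1)s]$. In particular $q(L,s)$ is continuous in $\lambda$. Either kind of crossing must use an arrow, so
\begin{equation}\label{arrow}
q(L,s)\le C\lambda L^ds .
\end{equation}

\begin{lemma}\label{amplify}
Let $r\ge L$ and $T\ge s$, and let $b\ge1$ be an integer.

(a) The probability that some $s$-short path starting in $\Lambda_r\times[0,T]$ has displacement at least $11bL$ or duration at least $11bks$ is at most
$$
(r/L)^d(T/s)\,\bigl(Cq(L,s)\bigr)^b .
$$

(b) The probability that some path within the time interval $[0,s]$, short or not, starts in $\Lambda_r$ and has displacement at least $11bL$ is at most
$$
(r/L)^d\bigl(Cq(L,s)+Ca^{-1}L^ds^{-a}\bigr)^b .
$$
\end{lemma}

\begin{proof}
(a) A \emph{cell} is a set $(x+\Lambda_L)\times[is,(i+1)s]$ with $x\in L\IZ^d$ and $i\ge0$. It is \emph{bad} if the translate of $Q(L,s)$ by $(x,(i-1)_+s)$ occurs. This is an event about the restarted system $\omega^{(i-1)_+s}$, and it has probability $q(L,s)$.

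Use the norm $\|(x,u)\|=\max(|x|/L,|u|/(ks))$. Let $\gamma$ be a path as in the statement, defined on $[u_0,u_*]$, and put $\bar\gamma(u)=(\gamma(u),u)$. Define
$$
u_{j+1}=\sup\{u\le u_*:\|\bar\gamma(u)-\bar\gamma(u_j)\|<10\}.
$$
The jumps of $\bar\gamma$ have norm at most $1$, and its endpoints are at distance at least $11b$. Hence consecutive points among $\bar\gamma(u_0),\dots,\bar\gamma(u_{b-1})$ are at distance at most $11$, and these $b$ points are at distance at least $10$ from each other and from $\bar\gamma(u_*)$.

Choose a cell containing each point. By Lemma \ref{restart}(b), all these cells are bad. Their badness depends on disjoint regions of space-time. There are at most $C(r/L)^d(T/s)$ choices for the first cell and $C$ for each later one, so a union bound gives (a).

(b) Call $x+\Lambda_L$ bad if, during $[0,s]$, a path inside $x+\Lambda_{2L}$ goes from it to distance $2L$ from $x$. This has probability at most $q(L,s)+|\Lambda_{2L}|p(s,s)$. The same selection of points now gives $b$ bad cubes depending on disjoint sets of sites.
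\end{proof}

\begin{lemma}\label{extinct}
At $\lambda_c$ there is no pair $(L,s)$ with $q(L,s)<\Theta^{-2}$ and $L^d\le\Theta^{-4}s^a$.
\end{lemma}

\begin{proof}
By continuity, such a pair would satisfy the same inequalities at some $\lambda>\lambda_c$. We work at that $\lambda$. A path realizing $Q(22L,\Theta s)$ has displacement at least $22L$ or duration at least $22ks$. Either it is $s$-short, or it visits a gap longer than $s$. By Lemma \ref{amplify}(a) with $b=2$, and Lemma \ref{gaps}(b),
$$
q(22L,\Theta s)\le C\Theta\bigl(q(L,s)^2+L^ds^{-a}\bigr).
$$
Put $\psi(L,s)=\max(q(L,s),\Theta^2L^ds^{-a})$. Since $\Theta^a=2\cdot22^d$, the inequality $\psi(L,s)\le\Theta^{-2}$ implies $\psi(22L,\Theta s)\le\psi(L,s)/2$. So $\psi$ tends to zero along the sequence $(22^nL,\Theta^ns)$. For every pair $(L,s)$,
$$
P(\tau=\infty)\le q(L,s)+|\Lambda_{2L}|p(s,ks)\le C_\mu\psi(L,s).
$$
Hence $P(\tau=\infty)=0$, which contradicts $\lambda>\lambda_c$.
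\end{proof}

In the rest of the paper $\lambda=\lambda_c$. The next lemma provides the first scale of the induction. It also shows that $\ln(1/\lambda_c)$ lies between two constant multiples of $(\alpha-1)^{-2}$.

\begin{lemma}\label{base}
We have $\Theta^{-5}\le\lambda_c^a\le\Omega^{-1/6}$ and $R(M/\lambda_c)\ge1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{extinct} and \eqref{arrow} with $L=1$ and $s=\Theta^{4/a}$. They give $C\lambda_c\Theta^{4/a}\ge\Theta^{-2}$, and so $\lambda_c\ge\Theta^{-5/a}$.

Let $T=\max(1,1/\lambda_c)$. The unit vectors belong to $\cS(T)$, since a direct arrow suffices. As $(MT)^a\le\Theta^7$, we may apply \eqref{add} with $|Y|=1$ at all times between $T$ and $MT$. Adding one unit vector at a time gives $\Lambda_1\subset\cS(\Gamma^dT)\subset\cS(MT)$. Proposition \ref{upper} then yields $1\le\Omega^{-1/5}M^aT^a$. So $T^a\ge\Omega^{1/6}$, and in particular $T=1/\lambda_c$.
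\end{proof}

\section{Crossings at the critical point}\label{sec5}

Put
$$
s_0=\frac1{\lambda_cM^3},\qquad L(s)=R(M^{15}s),\qquad\rho(s)=\bigl(\Omega^{-1/6}s^a\bigr)^{1/d}.
$$
Thus $\rho(s)$ is a multiple of $s^{1/z}$. By Lemma \ref{base}, $s_0\ge1$ and $L(s)\ge1$ for $s\ge s_0$. Since $M^a$ is a constant, Proposition \ref{upper} gives
\begin{equation}\label{Lrho}
L(s)\le L(Ms)\le\rho(s)\qquad(s\ge s_0).
\end{equation}
The following is the key estimate of the paper.

\begin{prop}\label{key}
For all $s\ge s_0$,
$$
V(s)\ge\Theta^{-6}s^a\qquad\text{and}\qquad q(L(s),s)\le1/M .
$$
\end{prop}

Before proving it, we deduce tail bounds for crossings and the first part of the main theorem.

\begin{cor}\label{tails}
Let $s\ge s_0$, $r\ge\rho(s)$ and $T\ge s$, and let $b\ge1$ be an integer.

(a) The probability that some $s$-short path starting in $\Lambda_r\times[0,T]$ has displacement at least $11b\rho(s)$ or duration at least $11bks$ is at most $(r/\rho(s))^d(T/s)M^{-b/2}$.

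(b) The probability that some path within $[0,s]$ starts in $\Lambda_r$ and has displacement at least $11b\rho(s)$ is at most $C_\mu(r/\rho(s))^de^{-b}$.
\end{cor}

\begin{proof}
We have $(3L(s))^d\ge V(s)\ge\Theta^{-6}s^a$, so $1\le(\rho(s)/L(s))^d\le3^d\Theta^6$. Apply Lemma \ref{amplify} with $L=L(s)$. For (a), note that $3^d\Theta^6(C/M)^b\le M^{-b/2}$. For (b), note that $C/M+Ca^{-1}\Omega^{-1/6}\le e^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Suppose $H_y\le t$. After its last visit to the origin, the infecting path is a path of $\omega^0$ that starts in $\Lambda_1$ and has displacement at least $|y|-1$. The first bound follows from Corollary \ref{tails}(b) with $s=t\vee s_0$. The lower bound on $V$ shows that $y\in\cS(C_\mu|y|^z)$, and then the second bound follows from \eqref{tries}.
\end{proof}

\subsection{Proof of Proposition \ref{key} --- Setting up the induction}

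In this and the next two subsections we fix $s\ge s_0$, put $t=Ms$, and prove the implication
\begin{equation}\label{step}
q(L(s),s)\le1/M\ \text{ and }\ V(t)\ge\Theta^{-6}t^a\quad\Longrightarrow\quad q(L(t),t)\le1/M .
\end{equation}
Assume its two hypotheses, and write
$$
L=L(s)=R(M^{14}t),\qquad L'=L(t)=R(M^{15}t),\qquad\ell=66L .
$$
Then $R(t)\le L\le L'$. By \eqref{Lrho},
\begin{equation}\label{sizes}
(L')^d\le\Omega^{-1/6}s^a\le\Theta^6V(t)\le\Theta^6(3L)^d .
\end{equation}
For $t\le T\le M^{15}t$, the assumption on $V(t)$ and \eqref{add} give
\begin{equation}\label{add2}
Y\cup(w-Y)\subset\cS(T),\quad|Y|\ge12^{-d}V(t)\quad\Longrightarrow\quad w\in\cS(\Gamma T).
\end{equation}
Starting from $\Lambda_L\subset\cS(M^{14}t)$, apply \eqref{overlap} and \eqref{add2} seventeen times. Since $(3/2)^{17}>660$, we get
\begin{equation}\label{ball}
\Lambda_{10\ell}\subset\cS(\Gamma^{17}M^{14}t),\qquad\text{and in particular }L'\ge10\ell .
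\end{equation}

Let $\mathcal B$ be the event that some $s$-short path in $\Lambda_{2L'}\times[0,kt]$ has displacement at least $\ell$ or duration at least $66ks$. By \eqref{sizes} and Lemma \ref{amplify}(a) with $b=6$,
\begin{equation}\label{B}
P(\mathcal B)\le C\Theta^6M(C/M)^6\le M^{-3}.
\end{equation}

\subsection{Temporal crossings}

Let $G$ be the event that there is a path in $\Lambda_{2L'}$, short or not, defined on the whole interval $[t,2t]$. On $G\setminus\mathcal B$, some site of $\Lambda_{2L'}$ has a gap longer than $s$ meeting $[t,t+66ks]$. By \eqref{sizes},
$$
P(G)\le M^{-3}+|\Lambda_{2L'}|\,p(s,66ks)\le M^{-3}+Ca^{-1}\Omega^{-1/6}\le\Omega^{-1/7}.
$$

A temporal crossing in $Q(L',t)$ is a $t$-short path whose domain contains $[2t,kt]$. By Lemma \ref{restart}(b), its restriction to $[(2i+1)t,(2i+2)t]$ is a path of $\omega^{2it}$, for each $1\le i\le k/2-1$. Thus $k/2-1$ independent translates of $G$ occur. By \eqref{k}, a temporal crossing has probability at most $M^{-2}$.

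\subsection{Spatial crossings}

Suppose, for a contradiction, that $q(L',t)>1/M$. We will show that $\Lambda_{L'+1}\subset\cS(M^{15}t)$, which is impossible by the definition of $L'$.

By the previous subsection, a spatial crossing has probability at least $1/(2M)$. By symmetry and \eqref{B}, the following event has probability at least $1/(8dM)$: $\mathcal B$ fails, and there is a path $\gamma$ in $\Lambda_{2L'}\times[0,kt]$ along which the first coordinate increases by $L'$.

Put $r=\lfloor R(t)/2\rfloor$. Call a site $y$ a \emph{centre at time $T$} if $y+\Lambda_r\subset\cS(T)$.

\medskip
\noindent{\it Step 1: for every integer $0\le v\le L'-3\ell$ there is a centre $y$ at time $M^{13}t$ with $|y_1-v|\le4\ell$.}

Measure the first coordinate of $\gamma$ from its initial value. The path contains a piece crossing from level $0$ to level $\ell$, and a later piece crossing from level $v+2\ell$ to level $v+3\ell$, each staying between its two levels. As $\mathcal B$ fails, each piece visits a gap longer than $s$. Let these gaps be at the sites $x$ and $x+u$. Then $x\in\Lambda_{2L'}$, and $u$ belongs to
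$$
Z=\{u\in\Lambda_{4L'}:v+\ell\le u_1\le v+3\ell\}.
$$
Moreover $x\to x+u$ in $[0,kt]$. This connection and the existence of the two gaps are three independent events. With $p=p(s,kt)$, a union bound gives
$$
\frac1{8dM}\le|\Lambda_{2L'}|\,p^2\sum_{u\in Z}\pi(u,kt).
$$
The factors $p$ compensate for the number of possible endpoints, and this is why no power of $L'$ is lost.

Let $g=g_3(kt)$. Lemma \ref{gaps} gives
$$
p\le Ca^{-1}Ms^{-a},\qquad cas^{-a}\le g\le p(kt,0)\le Ca^{-1}s^{-a}.
$$
Together with \eqref{sizes}, these bounds imply $|\Lambda_{2L'}|p\le M$, $p\le M^2g$ and $g|\Lambda_r|\le1$. Therefore
$$
g\sum_{u\in Z}\pi(u,kt)\ge M^{-5}.
$$

Tile $\IZ^d$ by translates of $\Lambda_r$. Since $|\Lambda_r|\ge3^{-d}V(t)$, it follows from \eqref{sizes} that at most $C\Theta^6\le M$ tiles meet $Z$. One of these, say $Y=y+\Lambda_r$, satisfies
$$
g\sum_{u\in Y}\pi(u,kt)\ge M^{-6}.
$$
As $r\le\ell$, we have $|y_1-v|\le4\ell$. For $w,u\in Y$ we have $w-u\in\Lambda_{R(t)}$, and so $\pi(w-u,kt)\ge1/2$. Hence \eqref{second} gives $\pi(w,3kt)\ge M^{-12}/8$ for every $w\in Y$. By \eqref{boost}, $Y\subset\cS(M^{13}t)$.

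\medskip
\noindent{\it Step 2: if $y$ and $y'$ are centres at time $T\in[t,M^{15}t]$, then $y+y'$ is a centre at time $\Gamma T$.}

For $w\in y+y'+\Lambda_r$, the set $Y=(y+\Lambda_r)\cap(w-y'-\Lambda_r)$ has at least $(r+1)^d\ge4^{-d}V(t)$ points. Apply \eqref{add2}.

\medskip
\noindent{\it Step 3: $\Lambda_{L'+1}\subset\cS(M^{15}t)$.}

Take a centre $y$ from Step 1, and change the signs of all its coordinates except the first. The result is again a centre. Adding it to $y$ by Step 2, we find that $(2y_1,0,\dots,0)$ is a centre at time $\Gamma M^{13}t$.

Now let $w\in\Lambda_{L'+1}$. By \eqref{ball}, each $v=\lfloor|w_i|/2\rfloor$ is allowed in Step 1. By symmetry there is, for each $i$, a centre at time $\Gamma M^{13}t$ on the $i$-th axis whose $i$-th coordinate is within $8\ell+1$ of $w_i$. Adding these $d$ centres gives a centre $y$ at time $\Gamma^dM^{13}t\le M^{14}t$ with $|y-w|\le8\ell+1$.

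The set $Y=y+\Lambda_r$ satisfies $w-Y\subset\Lambda_{10\ell}$. By \eqref{ball}, we can apply \eqref{add2} with $T=\Gamma^{17}M^{14}t$. It gives $w\in\cS(\Gamma^{18}M^{14}t)\subset\cS(M^{15}t)$. This is the required contradiction, and \eqref{step} is proved.

\subsection{Proof of Proposition \ref{key} --- Recursion}

For $s\in[s_0,Ms_0]$, Lemma \ref{base} and \eqref{Lrho} give $L(s)^d\le s^a\le\Theta^5$. Hence, by \eqref{arrow},
$$
q(L(s),s)\le C\Theta^5M^{-2}\le1/M .
$$
Let
$$
t^*=\inf\{t\ge s_0:V(t)<\Theta^{-6}t^a\}.
$$
By induction, \eqref{step} shows that $q(L(s),s)\le1/M$ for all $s\in[s_0,t^*)$. It remains to prove that $t^*=\infty$.

If not, choose $t\in[t^*,2t^*)$ with $V(t)<\Theta^{-6}t^a$, and let $s=t/M^{15}<t^*$. Since $V(t)\ge1$, Lemma \ref{base} gives $t>\Theta^{6/a}\ge\Theta^{1/a}/\lambda_c\ge M^{15}s_0$. So $s\ge s_0$, and $q(L(s),s)\le1/M<\Theta^{-2}$. At the same time,
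$$
L(s)^d\le V(t)<\Theta^{-6}M^{15a}s^a\le\Theta^{-4}s^a .
$$
This contradicts Lemma \ref{extinct}. \qed

\section{The process started from a single site}\label{sec6}

We now prove Theorems \ref{thm2}(ii) and \ref{thm3}. In this section ``large'' means larger than a threshold that may depend on $\mu$. In particular, $\rho(s)\ge2$ for large $s$.

\subsection{Survival and the first long gap}

Let $\sigma_s$ be the first time at which an infected site has age at least $s$. It is a stopping time. Put
$$
W(s)=P(\sigma_s<\infty).
$$
The event $\sigma_s<\infty$ occurs exactly when the infection visits a gap longer than $s$. If it visits one at time $u$, then $\sigma_s\le u+s$. Clearly $\bar F(s)\le W(s)\le P(\tau>s)$.

Given the past, a site of age $u\in[s,s']$ reaches age $s'$ in its current gap with probability $\bar F(s')/\bar F(u)\ge\bar F(s')/\bar F(s)$. Therefore $W/\bar F$ is non-decreasing, and
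\begin{equation}\label{doubling}
W(s)\le C(s'/s)^\alpha W(s')\qquad(1\le s\le s').
\end{equation}

Say that a path \emph{escapes} the box $\Lambda_r\times[0,t]$ if it starts at $(0,0)$ and either reaches time $t$ or visits a site with $|x|>r-1$. Stopping it when this first happens, we may assume that it stays in the box. Let $A(s;r,t)$ be the event that an $s$-short path escapes this box. Let $E_t$ be the event that some path escapes $\Lambda_{100\rho(t)}\times[0,t]$.

\begin{lemma}\label{escape}
For all large $s$ and all integers $b\ge1$,
\begin{align}
W(s)\le P(\tau>s)\le P(E_s)&\le CW(s),\label{EW}\\
P\bigl(A(s;112b\rho(s),13bks)\bigr)&\le Ce^{-b}W(s).\label{far}
\end{align}
\end{lemma}

\begin{proof}
Let $s,u$ be large, $r\ge100\rho(u)+12b\rho(s)$ and $t\ge u+12bks$. We claim that
\begin{equation}\label{factor}
P(A(s;r,t))\le2(r/\rho(s))^d(t/s)M^{-b/2}P(E_u).
\end{equation}
On $A(s;r,t)$ the event $E_u$ occurs, together with one of the following.
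\begin{itemize}
\item An $s$-short path starts in $\Lambda_r\times[0,t]$, avoids $\Lambda_{100\rho(u)}$, and has displacement at least $11b\rho(s)$.
\item An $s$-short path of $\omega^u$ starts in $\Lambda_r\times\{u+s\}$ and has duration at least $11bks$.
\end{itemize}
For the second alternative we used Lemma \ref{restart}(b). Both alternatives are determined by Poisson points outside $\Lambda_{100\rho(u)}\times[0,u]$, whereas $E_u$ is determined by those inside. So Corollary \ref{tails}(a) gives \eqref{factor}.

Apply \eqref{factor} with $b=1$, $r=100\rho(t)$, $s=t/(24k)$ and $u=2^{-z}t$, for which $\rho(u)=\rho(t)/2$. Since $E_t\subset\{\sigma_s<\infty\}\cup A(s;r,t)$, we obtain for large $t$
$$
P(E_t)\le W(t/(24k))+CM^{-1/2}P(E_{2^{-z}t}).
$$
Divide by $W(t)$ and use \eqref{doubling}, noting that $2^{z\alpha}\le\Theta$. The ratio $\phi(t)=P(E_t)/W(t)$ then satisfies
$$
\phi(t)\le C+C\Theta M^{-1/2}\phi(2^{-z}t)\le C+\tfrac12\phi(2^{-z}t).
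$$
As $\phi\le1/\bar F$ is locally bounded, $\limsup_{t\to\infty}\phi(t)\le2C$. This proves \eqref{EW}, with a constant that depends only on $d$ and $D$. Finally, \eqref{far} follows from \eqref{factor} with $u=s$, because $b^{d+1}M^{-b/2}\le Ce^{-b}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(ii)}

Let $t$ be large. If $\rad_t\ge(101+11b)\rho(t)$, then $E_t$ occurs. In addition, some path within $[0,t]$ starts in $\Lambda_{101\rho(t)}$, avoids $\Lambda_{100\rho(t)}$, and has displacement at least $11b\rho(t)$. These two events are independent. By Corollary \ref{tails}(b) and \eqref{EW},
\begin{equation}\label{radtail}
P\bigl(\rad_t\ge(101+11b)\rho(t)\bigm|\tau>t\bigr)\le C_\mu e^{-b}.
\end{equation}

For the lower bound on $|\cC_t|$, fix an integer $b\ge1$ and $\delta,\epsilon\in(0,1)$, and put $s=t/(26bk)$. If $\tau>t$ and $\sigma_s>3t/4$, then an $s$-short path from $(0,0)$ reaches time $t/2=13bks$. By \eqref{far}, this has probability at most $Ce^{-b}W(s)$.

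On the event $\sigma_s\le3t/4$, condition on the past at time $\sigma_s$, and let $x$ be an infected site of age at least $s$. By Hypotheses A and B,
$$
h(s)\le\frac2s\int_{s/2}^sh(u)\,du=\frac2s\ln\frac{\bar F(s/2)}{\bar F(s)}\le\frac Cs .
$$
So $x$ has a mark in $(\sigma_s,\sigma_s+\delta s]$ with probability at most $C\delta$. By part (i), for each $y\in x+\Lambda_{\epsilon t^{1/z}}$ the connection $x\to y$ in $[\sigma_s,\sigma_s+\delta s]$ fails with probability at most $C_\mu\exp(-c_\mu\delta/(b\epsilon^z))$. By Markov's inequality, at least half of these connections hold, except with twice this probability.

Since $W(s)\le Cb^\alpha P(\tau>t)$ by \eqref{doubling}, we conclude that for large $t$
$$
P\bigl(|\cC_t|<\tfrac12\epsilon^dt^{a}\bigm|\tau>t\bigr)\le C_\mu b^\alpha\Bigl(e^{-b}+\delta+e^{-c_\mu\delta/(b\epsilon^z)}\Bigr).
$$
The right side is made as small as we wish by choosing first $b$, then $\delta$, then $\epsilon$. Together with \eqref{radtail} and the inequality $|\cC_t|\le(2\rad_t+1)^d$, this proves both assertions. \qed

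\subsection{Proof of Theorem \ref{thm3}}

By \eqref{EW}, it suffices to estimate $W$.

\medskip
\noindent{\it Upper bound.} Fix a large integer $n_0$, and let $s=2^n$ with $n\ge n_0$. Define increasing boxes $B_i=\Lambda_{r_i}\times[0,\theta_i]$, $i\ge n_0$, by
$$
(r_i,\theta_i)=(100\rho(2^i),2^i)\quad(i\le n),\qquad(r_{n+b},\theta_{n+b})=(112b\rho(s),13bks)\quad(b\ge1).
$$
Put $A_i=A(s;r_i,\theta_i)$, and let $A_{n_0-1}$ be the sure event. Write $0=S_{y,0}<S_{y,1}<\dots$ for the renewal times at $y$.

Suppose $\sigma_s<\infty$. Take a path from $(0,0)$ that visits a gap longer than $s$. Let the first such gap be $[S_{y,j},S_{y,j+1})$ at site $y$, entered at time $u$. Let $i\ge n_0$ be minimal with $(y,u)\in B_i$. If $i>n_0$, the part of the path before time $u$ is $s$-short, escapes $B_{i-1}$, and avoids $\{y\}\times[S_{y,j},\infty)$. The event that $S_{y,j}\le\theta_i$ and such a path exists is independent of $S_{y,j+1}-S_{y,j}$. Summing over $i$, $y$ and $j$,
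$$
W(s)\le\bar F(s)\sum_{i\ge n_0}\ \sum_{y\in\Lambda_{r_i}}E\bigl(\nu_{y,i}\mathbf 1_{A_{i-1}}\bigr),\qquad\nu_{y,i}=\#\{j\ge0:S_{y,j}\le\theta_i\}.
$$
Each interarrival time exceeds $1$ with probability at least $c$. Hence $P(\nu_{y,i}>m)\le e^{-cm}$ for $m\ge C\theta_i$, and
$$
E\bigl(\nu_{y,i}\mathbf 1_{A_{i-1}}\bigr)\le C\theta_iP(A_{i-1})+Ce^{-c\theta_i}.
$$
The terms $Ce^{-c\theta_i}$ and the term $i=n_0$ contribute at most $C_\mu$ to the double sum, uniformly in $n$.

Put $f_i=2^{i\alpha}W(2^i)$, and recall that $\rho(t)^d=\Omega^{-1/6}t^a$. For $n_0<i\le n+1$ we have $A_{i-1}\subset E_{2^{i-1}}$, so \eqref{EW} gives
$$
|\Lambda_{r_i}|\,\theta_iP(A_{i-1})\le C\Omega^{-1/6}f_{i-1}.
$$
For $i=n+b$ with $b\ge2$, \eqref{far} bounds the same quantity by $C\Omega^{-1/6}b^{d+1}e^{-b}f_n$. Therefore
$$
f_n\le C_\mu+C\Omega^{-1/6}\sum_{i=n_0}^nf_i .
$$
Since $C\Omega^{-1/6}\le\varepsilon_2/4$, we get $f_n\le2C_\mu+\frac12\varepsilon_2\sum_{i=n_0}^{n-1}f_i$. By induction, $f_n\le2C_\mu(1+\varepsilon_2/2)^n\le2C_\mu2^{n\varepsilon_2}$. This proves the upper bound.

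As $\varepsilon_2<a$, it follows that $E(\tau)<\infty$. By \eqref{radtail}, we also have $E|\xi_t|\le C_\mu t^aP(\tau>t)\le C_\mu t^{-1+\varepsilon_2}$.

\medskip
\noindent{\it Lower bound.} Let $J=8D^2$, let $s$ be large, and put
$$
p_0=\bar F(Js)/\bar F(s),\qquad p_1=\bar F(3s)/\bar F(s).
$$
Hypothesis B gives $p_1\ge2p_0$. Condition on the past at time $\sigma=\sigma_s<\infty$, and let $x$ be an infected site of age at least $s$. Its current gap has total length greater than $Js$ with some conditional probability $p\ge p_0$. By Hypothesis A, it has no mark in $(\sigma,\sigma+2s]$ with conditional probability at least $p_1$.

Let $Y=(x+\Lambda_{R(s)})\setminus\{x\}$. Let $G'$ be the event that for some $y\in Y$,
$$
\cR_y^\sigma\cap[\sigma+s,\sigma+(J+2)s]=\emptyset\qquad\text{and}\qquad x\to y\text{ in }[\sigma+s,\sigma+2s].
$$
Given the past, $G'$ is independent of $\eta_x$. With $g=g_{J+2}(s)$, the second moment argument of Lemma \ref{relay} and Proposition \ref{key} show that its conditional probability is at least
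$$
\frac14\,\frac{g|Y|}{1+g|Y|}\ge ca\Theta^{-6}\ge\Theta^{-7}.
$$
If $G'$ occurs and $x$ has no mark in $(\sigma,\sigma+2s]$, then $\sigma_{Js}<\infty$. So the conditional probability that $\sigma_{Js}<\infty$ is at least
$$
p+(p_1-p)_+\Theta^{-7}\ge p_0+(p_1-p_0)\Theta^{-7}\ge p_0(1+\Theta^{-7}).
$$
Thus $W(Js)/\bar F(Js)\ge(1+\Theta^{-7})W(s)/\bar F(s)$ for all large $s$. Since $W/\bar F$ is non-decreasing and $\ln(1+\Theta^{-7})/\ln J\ge\Theta^{-8}=\varepsilon_1$, iteration gives $W(t)\ge c_\mu t^{-\alpha+\varepsilon_1}$. \qed

\begin{thebibliography}{99}

\bibitem{CL} G.~O.~de Carvalho, L.~R.~de Lima. Improved survival results for the one-dimensional renewal contact process. arXiv:2605.30121 (2026).

\bibitem{DTT} H.~Duminil-Copin, V.~Tassion, A.~Teixeira. The box-crossing property for critical two-dimensional oriented percolation. {\it Probab. Theory Related Fields} {\bf 171} (2018), 685--708.

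\bibitem{DST} R.~Durrett, R.~H.~Schonmann, N.~I.~Tanaka. The contact process on a finite set. III: The critical case. {\it Ann. Probab.} {\bf 17} (1989), 1303--1321.

\bibitem{FMMV} L.~R.~Fontes, D.~H.~U.~Marchetti, T.~S.~Mountford, M.~E.~Vares. Contact process under renewals I. {\it Stochastic Process. Appl.} {\bf 129} (2019), 2903--2911.

\bibitem{FMUV} L.~R.~Fontes, T.~S.~Mountford, D.~Ungaretti, M.~E.~Vares. Renewal contact processes: phase transition and survival. {\it Stochastic Process. Appl.} {\bf 161} (2023), 102--136.

\bibitem{FMV} L.~R.~Fontes, T.~S.~Mountford, M.~E.~Vares. Contact process under renewals II. {\it Stochastic Process. Appl.} {\bf 130} (2020), 1103--1118.

\bibitem{G} R.~Gerami. Criticality and oscillatory behavior in non-Markovian contact process. arXiv:cond-mat/0110546 (2001).

\bibitem{HUVV} M.~Hil\'ario, D.~Ungaretti, D.~Valesin, M.~E.~Vares. Results on the contact process with dynamic edges or under renewals. {\it Electron. J. Probab.} {\bf 27} (2022), no.~91.

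\bibitem{HS} R.~van der Hofstad, A.~Sakai. Gaussian scaling for the critical spread-out contact process above the upper critical dimension. {\it Electron. J. Probab.} {\bf 9} (2004), 710--769.

\bibitem{Hu} T.~Hutchcroft. Critical long-range percolation II: Low effective dimension. arXiv:2508.18808 (2025).

\bibitem{J} I.~Jensen. Low-density series expansions for directed percolation: I. {\it J. Phys. A} {\bf 32} (1999), 5233--5249.

\bibitem{JD} A.~Jim\'enez-Dalmaroni. Directed percolation with incubation times. arXiv:cond-mat/0603151 (2006).

\bibitem{LSW} M.~Lohmann, G.~Slade, B.~C.~Wallace. Critical two-point function for long-range $O(n)$ models below the upper critical dimension. arXiv:1705.08540 (2017).

\bibitem{SV} R.~Santos, M.~E.~Vares. Survival of one dimensional renewal contact process. arXiv:2306.06718 (2023).

\end{thebibliography}

\end{document}
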